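\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\mc}{\mathcal}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ff}{\mathbf f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\new}{new}

\title[Threshold and rate for $p$-adic eigenvalue correlations]{The Exact Threshold and the Rate of Universality for Eigenvalue Correlations of Sparse $p$-adic Random Matrices}
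\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how sparse a random matrix over $\Z_p$ can be before its eigenvalue correlations cease to be those of the additive Haar ensemble. The expected number of $m$-tuples of eigenvalues in a nonempty clopen set $U$ has the Haar limit for all matrices with independent $\alpha_n$-balanced entries if and only if $dn\alpha_n-\log n\to+\infty$, where $d$ is the least residue degree occurring in $U$. In particular, $n\alpha_n-\log n\to+\infty$ suffices for every $m$ and $U$. This was predicted by Shen, who proved convergence for $n\alpha_n\ge(m+2)\log n$. For sets defined by congruences and $\alpha_n$ below a small constant, we also bound the error. For $d=1$ the bound is $O(n(1-\alpha_n)^n)$, which is optimal.

The proof compares the characteristic polynomial, modulo ideals of growing index, with a determinant in which everything outside a few unusually sparse rows and columns has been replaced by Haar random power series.
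\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shen and Van Peski \cite{SVP} found the limiting eigenvalue correlation functions of additive Haar matrices over $\Z_p$. Shen \cite{S1} proved that they are universal among matrices with independent entries satisfying a fixed non-concentration condition. He asked for the sparsest regime in which this remains true, and for the rate of convergence. This paper addresses both questions.

\subsection{Universality of eigenvalue correlations for sparse matrices}

Fix a prime $p$.

\begin{defi}
Let $0<\alpha\le1/2$. A random matrix $A\in\Mat_n(\Z_p)$ is \emph{$\alpha$-balanced} if its entries are independent and each lies in any given residue class modulo $p$ with probability at most $1-\alpha$.
\end{defi}

The entries need not be identically distributed, and the condition weakens as $\alpha$ decreases. Write $P_A(t)=\det(tI_n-A)$. Fix finite extensions $K_1,\dots,K_m$ of $\Q_p$, and put
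\[
\mc O^{\new}=\{(x_1,\dots,x_m)\in\mc O_{K_1}\times\dots\times\mc O_{K_m}:\Q_p[x_a]=K_a\text{ for all }a\}.
\]
For $U\subseteq\mc O^{\new}$, let $Z_U(P)$ be the number of points of $U$ whose coordinates are pairwise non-conjugate roots of $P$. By \cite[Theorem 6.2]{SVP}, there is a function $\rho^{(\infty)}_{K_1,\dots,K_m}\ge0$ such that additive Haar matrices $A_n\in\Mat_n(\Z_p)$ satisfy
\begin{equation}\label{eq:univ}
\lim_{n\to\infty}\E[Z_U(P_{A_n})]=\rho(U):=\int_U\rho^{(\infty)}_{K_1,\dots,K_m}(x_1,\dots,x_m)\,dx_1\cdots dx_m
\end{equation}
for all measurable $U$.

The main theorem of \cite{S1} is that \eqref{eq:univ} holds for clopen $U$ and $\epsilon$-balanced $A_n$ with $\epsilon$ fixed. The best result so far is \cite[Theorem 1.3]{S3}, which allows $\alpha_n$-balanced matrices with $n\alpha_n\ge(m+2)\log n$. The same paper proves that $Z_U(P_{A_n})$ converges in distribution when $n\alpha_n-\log n\to+\infty$, and predicts that this is also the threshold for \eqref{eq:univ}. The distinction matters: for random polynomials the threshold for expectations is larger than the one for distributions, and it depends on $m$ \cite[Theorems 1.6 and 1.7]{S3}.

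We prove the prediction, and we find the threshold for each individual $U$. For nonempty $U$, let $d(U)$ be the least degree over $\F_p$ of the residue of a coordinate of a point of $U$.

\begin{thm}[The exact threshold]\label{thm:threshold}
Let $U\subseteq\mc O^{\new}$ be nonempty and clopen, and let $\alpha_n\in(0,1/2]$. Then \eqref{eq:univ} holds for every sequence of $\alpha_n$-balanced matrices $A_n\in\Mat_n(\Z_p)$ if and only if
\[
d(U)\,n\alpha_n-\log n\longrightarrow+\infty.
\]
\end{thm}

This follows from two quantitative statements. For an integer $h\ge1$, say that $U$ has \emph{level $h$} if it is the intersection of $\mc O^{\new}$ with a union of cosets of $p^h\prod_a\mc O_{K_a}$. Put
\[
\eps_d=\eps_d(n,\alpha):=\bigl(n+(n\alpha)^d\bigr)(1-\alpha)^{dn}.
\]

\begin{thm}[Rate of universality]\label{thm:rate}
There are $c,C>0$, depending only on $p,K_1,\dots,K_m$, with the following property. Let $U$ be nonempty and of level at most $n\alpha$, let $d=d(U)$, and suppose that $\alpha\le c$ and $\eps_d\le c$. Then every $\alpha$-balanced $A\in\Mat_n(\Z_p)$ satisfies
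\[
\bigl|\E[Z_U(P_A)]-\rho(U)\bigr|\le C\eps_d.
\]
\end{thm}

\begin{thm}[Lower bound]\label{thm:lower}
Let $U_0$ be nonempty and of finite level, and let $d=d(U_0)$. There is $c_0>0$ such that, whenever $\alpha\le c_0$ and $\eps_d\le c_0$, some $\alpha$-balanced $A\in\Mat_n(\Z_p)$ satisfies
\[
\E[Z_U(P_A)]-\rho(U)\ge c_0\,n(1-\alpha)^{dn}
\]
for all $U\supseteq U_0$ of level at most $n\alpha$ with $d(U)=d$.
\end{thm}

Thus the rate is optimal up to a constant if $d=1$, and more generally if $(n\alpha)^d=O(n)$. We record two special cases. The first uses $\rho^{(\infty)}_{\Q_p}=1$ from \cite[Theorem 9.1]{SVP}, and the second follows by decreasing $\epsilon$.

\begin{cor}
\begin{enumerate}
\item If $\alpha$ and $n(1-\alpha)^n$ are small enough in terms of $p$, an $\alpha$-balanced matrix has on average $1+O(n(1-\alpha)^n)$ distinct eigenvalues in $\Z_p$.
\item For fixed $\epsilon$ and $U$ of finite level, the convergence \eqref{eq:univ} for $\epsilon$-balanced matrices is exponentially fast in $n$.
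\end{enumerate}
\end{cor}

Sparse thresholds were first studied for cokernels, by Nguyen--Wood \cite{NW}, Lee \cite{Lee} and Jung--Lee--Yu \cite{JLY}. The condition $dn\alpha_n-\log n\to+\infty$ comes from Shen \cite{S2}, who conjectured it for the primary partitions of a matrix over $\F_p$ and showed its necessity there using companion blocks. The matrix in Theorem \ref{thm:lower} is a lift of his example.

\subsection{Idea of the proof}

In \cite{S1,S3}, rare matrices with many eigenvalues are controlled by surjection moments with growing targets. Near the threshold, a small number of nearly deterministic rows and columns makes such moments hard to estimate. We keep these \emph{light} rows and columns of $tI_n-A$ and replace every other entry by a Haar random element of a completion $R$ of $\Z_p[t]$. Theorem \ref{thm:replace} says that, for any fixed $M$, this changes the law of the determinant modulo an ideal of index at most $e^{Mn\alpha}$ by at most $e^{-Mn\alpha}$. It needs only $n\alpha\ge(\log n)/M$, so the threshold plays no part in it.

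The new determinant has the universal law unless the light rows or the light columns support an eigenvector modulo $p$. An eigenvalue of degree $d$ has $d$ independent conjugate eigenspaces. Combined with a theorem on packing bases in matroids, this limits the number of possible supports and produces the quantity $\eps_d$.

Several ingredients have antecedents. Lvov \cite{Lvov} used column replacement for determinants over a fixed finite local ring, with a fixed entry law not supported on a translate of a subring. The comparison of $tI_n-A$ with a Haar matrix over a quotient of $\Z_p[t]$ appears, for cokernels, in \cite{CY,SVP}. Our peeling step follows \cite[Section 5]{S1}, which builds on the codes of Wood \cite{Wood}. Roots are counted through liftable approximate roots in Shmueli \cite{Shm}. The principle that sparse rows and columns are the dominant obstruction is familiar from the real case \cite{BR,LT}.

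\subsection{Further directions}

Two questions about the rate remain. When $\alpha$ is a constant that is not small, we obtain exponential decay but not the best exponent. When $d\ge2$ and $(n\alpha)^d$ is much larger than $n$, Theorems \ref{thm:rate} and \ref{thm:lower} differ by the factor $(n\alpha)^d/n$.

\subsection{Outline of the paper}

Section \ref{sec:prelim} sets up the model and studies Haar determinants over $R$. Section \ref{sec:replace} proves the replacement theorem. Section \ref{sec:main} deduces Theorem \ref{thm:rate} and the sufficiency in Theorem \ref{thm:threshold}, assuming a tail bound that is proved in Section \ref{sec:defect}. Section \ref{sec:sharp} proves Theorem \ref{thm:lower} and the necessity.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Delta=n\alpha$ and $\theta=(1-\alpha)^n$, so that $e^{-(1+\alpha)\Delta}\le\theta\le e^{-\Delta}$. Note that $\eps_{d+1}\le\eps_d$. The condition $\eps_d\le c\le1$ implies $\Delta\ge(\log n)/(2d)$, and it forces $n$ to be large when $c$ is small. Vectors are row vectors unless stated otherwise. We write $B_l$ for the $l$-th column of a matrix $B$, and $B_{S,T}$ for a submatrix. A \emph{line} is a row or a column. We normalize $\val(p)=1$.

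\subsection{The two-point model}

We use a reduction of Lee \cite[Lemma 2.1]{Lee}; see also \cite[Lemma 2.5]{S3}. The probability vectors on $\F_p$ with entries at most $1-\alpha$ form a polytope whose vertices have the two nonzero entries $1-\alpha$ and $\alpha$. For each matrix entry, choose a vertex at random, and lift its two residues according to the conditional laws of that entry. This shows that every $\alpha$-balanced matrix is a mixture of matrices of the form
\begin{equation}\label{eq:model}
A_{ij}=D_{ij}+u_{ij}\xi_{ij},
\end{equation}
where $D_{ij}\in\Z_p$ and $u_{ij}\in\Z_p^\times$ are deterministic and the $\xi_{ij}$ are independent Bernoulli$(\alpha)$ variables. We work in this model, and all estimates are uniform in $D$ and $u$.

Fix $0<\eta\le1/4$. A line is \emph{light} if $\xi$ has fewer than $\eta\Delta$ ones on it, and \emph{heavy} otherwise. Let $L$ be the set of light rows and $L'$ the set of light columns. Let $\mc F$ be the $\sigma$-field generated by $L$, $L'$ and the entries of $\xi$ on light lines. By Chernoff's bound, any $0.9n$ or more given entries of $\xi$ contain fewer than $\eta\Delta$ ones with probability at most $e^{-\Delta/5}$.

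\begin{lemma}\label{lem:typical}
Let $\gamma>0$, let $\delta$ be small in terms of $\gamma$, and let $\Delta$ be large. With probability at least $1-e^{-\gamma n/20}$ the following event $\mc T$ holds. For every set $X$ of at most $2\delta n$ rows, at most $\gamma/\alpha$ columns have fewer than $\eta\Delta$ ones outside $X$, and the same is true with rows and columns exchanged. In particular, $|L|,|L'|\le\gamma/\alpha=\gamma n/\Delta$ on $\mc T$.
\end{lemma}

\begin{proof}
Put $k=\lceil\gamma/\alpha\rceil$. A given $X$ fails with probability at most
\[
\binom nk e^{-k\Delta/5}\le(e\Delta e^{-\Delta/5}/\gamma)^k\le e^{-\gamma n/10}.
\]
Now sum over $X$.
\end{proof}

\subsection{Completions of $\Z_p[t]$}

Let $F\in\F_p[t]$ be monic and irreducible, let $\kappa_F=\F_p[t]/(F)$, and let $\lambda\in\kappa_F$ be the class of $t$. Let $R_F$ be the completion of $\Z_p[t]$ at $(p,F)$, with maximal ideal $\mm_F$. Then $R_F=W[[t-\omega]]$, where $W$ is the unramified extension of $\Z_p$ with residue field $\kappa_F$ and $\omega\in W$ lifts $\lambda$. For a finite set $\mc S$ of such polynomials, put $R=\prod_{F\in\mc S}R_F$.

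A point of $\overline\Z_p$ lies \emph{above $F$} if its residue is a root of $F$. An element $f\in R$ and its derivative can be evaluated at every point above a member of $\mc S$. Let $\ord_Ff$ be the valuation of the image of $f$ in the discrete valuation ring $R_F/p$. By Weierstrass preparation, $f$ has at most $\deg F\cdot\ord_Ff$ roots above $F$.

\begin{lemma}\label{lem:modules}
The sum of $1/|\Aut G|$ over the isomorphism classes of $R$-modules of order $p^k$ is at most $e^{O(\sqrt k)}$. Consequently $R$ has $O(T^2)$ ideals of index at most $T$.
\end{lemma}

\begin{proof}
A module is determined by an abelian group $G_0$ and the endomorphism $t$. So the sum is at most $\sum_{G_0}|\End G_0|/|\Aut G_0|$, taken over the $e^{O(\sqrt k)}$ abelian groups of order $p^k$. Modulo its radical, $\End G_0$ is a product of at most $\sqrt{2k}$ matrix algebras over $\F_p$, and in each of them more than a quarter of the elements are units. This proves the first claim. Distinct ideals $I$ give non-isomorphic modules $R/I$, and $|\Aut(R/I)|\le|R/I|$. This gives the second.
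\end{proof}

\subsection{Haar determinants}

Let $H_N$ be an additive Haar matrix in $\Mat_N(R_F)$, $N\ge1$. The law of $\det H_N$ is invariant under multiplication by units. The first row of $H_{N+1}$ contains a unit with probability at least $1-p^{-N-1}$, and the Schur complement of that entry is again Haar. Hence $\det H_N$ is within $p^{-N}$, in total variation, of a limit $\ff_F$. Let $\ff\in R$ have independent components $\ff_F$.

\begin{lemma}\label{lem:smallball}
For $0<\sigma<1$ and every ideal $I\subseteq R_F$ of finite index $T$, we have $\PP(\det H_N\in I)\le C_\sigma T^{-1+\sigma}$ uniformly in $N$. The same bound holds for $\ff_F$.
\end{lemma}

\begin{proof}
Let $H'$ consist of the first $N-1$ columns, and let $J$ be the ideal of its maximal minors. Given $H'$, the determinant is Haar distributed on $J$. It therefore lies in $I$ with probability $[R_F:I+J]/T\le\min([R_F:J],T)/T$.

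Let $Q$ be the cokernel of the transpose of $H'$, a map $R_F^N\to R_F^{N-1}$. Its Fitting ideal is $J$. If $Q$ is finite and nonzero, then $J$ has grade two, and the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis} says that $H'$ and its minors form a free resolution $0\to R_F^{N-1}\to R_F^N\to R_F$ of $R_F/J$. Thus $Q=\Ext^2(R_F/J,R_F)$. Over a regular local ring of dimension two, this functor preserves the length of modules of finite length. So $[R_F:J]=|Q|$, which also holds if $Q=0$.

The expected number of surjections from $Q$ onto a finite module $G$ is at most $|G|^{N-1}|G|^{-N}$. If $|Q|\ge y$, then the profinite module $Q$ has a finite quotient of order at least $y$. By Lemma \ref{lem:modules},
\[
\PP(|Q|\ge y)\le\sum_{|G|\ge y}\frac1{|G|\,|\Aut G|}=O_\sigma(y^{-1+\sigma}).
\]
Integrating over $y\le T$ gives $\E\min([R_F:J],T)=O_\sigma(T^\sigma)$.
\end{proof}

\section{The replacement theorem}\label{sec:replace}

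Regard $B=tI_n-A$ as a matrix over $R$. Let $H_{ij}$ be independent Haar elements of $R$, independent of $\xi$. Define $B^*$ by replacing $B_{ij}$ with $H_{ij}$ whenever $i\notin L$ and $j\notin L'$. This section proves the following comparison.

\begin{thm}[Replacement]\label{thm:replace}
Fix $\mc S$, $\eta$ and $M\ge1$. There are $\alpha_0>0$ and $n_0$ such that the following holds if $n\ge n_0$ and $(\log n)/M\le\Delta\le\alpha_0n$. For every ideal $I\subseteq R$ of index at most $e^{M\Delta}$, every $\phi:R/I\to[0,1]$ and every $\mc E\in\mc F$,
\[
\bigl|\E[\phi(P_A)\mathbf 1_{\mc E}]-\E[\phi(\det B^*)\mathbf 1_{\mc E}]\bigr|\le e^{-M\Delta}.
\]
\end{thm}

Put $q=\max_{F\in\mc S}|\kappa_F|$ and
\[
\Gamma=e^{(8M+6)/\eta},\qquad\beta=\frac1{8\Gamma^2},\qquad\gamma=\frac{\beta^2}{64M}.
\]
We then take $\delta$ small, $\alpha_0$ smaller, and $n_0$ large, in this order. In particular $\Delta$ is large, $3\gamma/\alpha\le\delta n$, and $e^{-cn}\le e^{-10M\Delta}$ for each constant $c>0$ chosen before $\alpha_0$. The event $\mc T$ is that of Lemma \ref{lem:typical}.

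\subsection{Fourier estimates}

\begin{lemma}\label{lem:fourier}
Let $V\subseteq[n]$, and let $z_i$, $i\in V$, be complex numbers of modulus one with $|\sum z_i|\le n/\Gamma$. Let $\xi_i$ be independent Bernoulli$(\alpha)$ variables and $N=\sum_{i\in V}\xi_i$. For every $h\ge\eta\Delta/2$,
\[
\Bigl|\E\Bigl[\mathbf 1_{N\ge h}\prod_{i\in V}z_i^{\xi_i}\Bigr]\Bigr|\le e^{-4M\Delta}.
\]
\end{lemma}

\begin{proof}
The expectation is the sum of the coefficients of $w^k$, $k\ge h$, in $\prod_i(1-\alpha+\alpha wz_i)$. For $|w|=\Gamma$,
\[
|1-\alpha+\alpha wz_i|^2\le\exp\bigl(2\alpha(1-\alpha)\operatorname{Re}(wz_i)+\alpha^2\Gamma^2\bigr).
\]
As $\alpha\le\Gamma^{-2}$, the product has modulus at most $e^{3\Delta/2}$ on this circle. By Cauchy's estimate, the sum is at most $2e^{3\Delta/2}\Gamma^{-\eta\Delta/2}\le e^{-4M\Delta}$ in modulus.
\end{proof}

\begin{defi}
Let $G$ be a finite $R$-module and $V\subseteq[n]$. A vector $g\in G^V$ is \emph{unbiased in $G$} if $|\sum_{i\in V}\chi(u_{il}g_i)|\le\beta n$ for every $l\in[n]$ and every nontrivial additive character $\chi$ of $G$. Otherwise it is \emph{biased}.
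\end{defi}

We shall pass from a quotient $G/\kappa$ to $G$, one simple module $\kappa$ at a time. The next lemma shows that only boundedly many characters matter at each step, however large $G$ is.

\begin{lemma}\label{lem:atom}
Let $|G|\le e^{M\Delta}$, let $\kappa\subseteq G$ be a simple submodule, and let $|V|\ge(1-\delta)n$. Suppose that $g\in G^V$ is unbiased in $G/\kappa$. Then there are $S\subseteq V$ with $|S|\le\delta n$ and an additive subgroup $G_1\subseteq G$ of index at most $q$ such that $g_i\in G_1$ for $i\in V\setminus S$ and, for all $l$ and $y$,
\[
\PP\Bigl(\sum_{i\in V\setminus S}u_{il}\xi_{il}g_i=y,\ \sum_{i\in V\setminus S}\xi_{il}\ge\eta\Delta\Bigr)\le\frac{1+o(1)}{|G_1|},
\]
uniformly as $n\to\infty$.
\end{lemma}

\begin{proof}
For $S\subseteq V$, let $\Phi$ be the group of characters that are trivial on all $g_i$ with $i\in V\setminus S$. If $|S|\le\delta n$, the hypothesis shows that no nontrivial member of $\Phi$ is trivial on $\kappa$, so $|\Phi|\le q$. Start from $S=\varnothing$. Whenever some $\chi\notin\Phi$ is nontrivial on $g_i$ for at most $\delta n/q$ indices $i\in V\setminus S$, add these indices to $S$. Each step enlarges $\Phi$, so the process stops after fewer than $q$ steps. Let $G_1$ be the annihilator of the final $\Phi$.

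Put $z_i=\chi(u_{il}g_i)$. By Fourier inversion, it suffices to show that the expectations in Lemma \ref{lem:fourier}, taken over $V\setminus S$ with $h=\eta\Delta$, have total modulus $o(1)$ as $\chi$ ranges over the characters outside $\Phi$. Those with $|\sum_{i\in V}z_i|\le n/(2\Gamma)$ contribute at most $|G|e^{-4M\Delta}$. Call the other characters large.

We count large characters as in the Johnson bound for codes. Suppose that $k$ of them have the same restriction to $\kappa$. Their vectors $(z_i)_{i\in V}$ have pairwise inner products of modulus at most $\beta n$. Rotate each vector so that its coordinate sum is positive, add them, and apply Cauchy--Schwarz. This gives
\[
\Bigl(\frac{kn}{2\Gamma}\Bigr)^2\le n(kn+k^2\beta n),
\]
so $k\le8\Gamma^2$. Hence there are at most $8q\Gamma^2$ large characters.

It remains to see that each $\chi\notin\Phi$ contributes $o(1)$. If $\chi^p=1$, then $|1-z_i|\ge1/p$ for more than $\delta n/q$ indices in $V\setminus S$. If $\chi^p\ne1$, then $\chi^p$ is a nontrivial character of $G/\kappa$, and
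\[
p^2\sum_{V\setminus S}|1-z_i|^2\ge\sum_{V\setminus S}|1-z_i^p|^2\ge n.
\]
Since $|1-\alpha+\alpha z|^2=1-\alpha(1-\alpha)|1-z|^2$, in both cases $\prod_{V\setminus S}|1-\alpha+\alpha z_i|\le e^{-c\Delta}$. Inserting the indicator $\mathbf 1_{N\ge\eta\Delta}$ changes the expectation by at most $e^{-\Delta/5}$.
\end{proof}

\subsection{Null vectors of the intermediate matrices}

Let $B^{(j)}$ agree with $B^*$ in the first $j$ columns and with $B$ in the others. Fix $j\in[n]$. A \emph{null vector} in a finite $R$-module $G_0$ is a vector $g\in G_0^n$ with $gB^{(j)}_l=0$ for all $l\ne j$. Its \emph{heavy part} is $(g_i)_{i\notin L}$. We rule out two kinds of heavy parts.

\begin{lemma}[Sparse heavy parts]\label{lem:sparse}
The following event has probability at most $e^{-4M\Delta}$: $\mc T$ holds, and in some finite module there is a null vector whose heavy part takes values in a simple submodule and has between $1$ and $\delta n$ nonzero coordinates.
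\end{lemma}

\begin{proof}
Condition on $L$, with $|L|\le\delta n$, and on the light rows. The other rows of $\xi$ are independent, and each is conditioned on an event of probability at least $1/2$. For $l\notin L\cup\{j\}$ the columns $B_{L,l}$ lie in $\Z_p^L$. Hence there is a set $J_0$ of at most $|L|$ such indices with $B_{L,l}=\sum_{l'\in J_0}c_{ll'}B_{L,l'}$ for all such $l$, where $c_{ll'}\in\Z_p$. If a null vector has heavy part $v\in\kappa_F^S$, with support exactly $S$, then
\begin{equation}\label{eq:eliminate}
vB^{(j)}_{S,l}=\sum_{l'\in J_0}c_{ll'}\,vB^{(j)}_{S,l'}\qquad(l\notin L\cup\{j\}).
\end{equation}
These equations no longer involve the ambient module or the light coordinates.

Fix $F$, $S$ and $v$, put $s=|S|$, and condition on all rows outside $S$. Let $J_1$ consist of $J_0\cup L\cup\{j\}$ and the columns with fewer than $\eta\Delta$ ones outside $S$. We may assume $|J_1|\le4\delta n$, since otherwise $\mc T$ fails. At the cost of a factor $2^s$, take the entries of $\xi$ in the rows $S$ to be independent Bernoulli$(\alpha)$ variables, and add the requirement that they contain at least $\eta\Delta s$ ones. Columns outside $J_1$ are heavy whatever these entries are. Given the columns in $J_1$, the equations \eqref{eq:eliminate} for $l\notin J_1$ are therefore independent, and have the form
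\[
\sum_{i\in S}v_iH_{il}=y_l\quad(l<j),\qquad\sum_{i\in S}v_iu_{il}\xi_{il}=y_l\quad(l>j).
\]
Let $N_l=\sum_{i\in S}\xi_{il}$. An equation of the first kind has probability at most $1/2$ and is independent of $N_l$. An equation of the second kind excludes $N_l=1$ if $y_l=0$, and excludes $N_l=0$ otherwise.

Suppose that $\alpha s\le\Gamma^{-2}$, and put $x=\Gamma\alpha s\le1/\Gamma$. Since $\E[\Gamma^{N_l}\mathbf 1_{N_l=k}]\le x^k/k!$, the expectation of $\Gamma^{N_l}$ on the event that the $l$-th equation holds is at most
\[
\max(e^x/2,\ e^x-x,\ e^x-1)\le1+x^2.
\]
For $l\in J_1$ we use $\E\Gamma^{N_l}\le e^x$. By Markov's inequality, the probability for given $(F,S,v)$ is at most
\[
2^s\Gamma^{-\eta\Delta s}e^{nx^2+4\delta nx}\le\bigl(2\Gamma^{-\eta\Delta}e^{2\Delta}\bigr)^s\le e^{-8M\Delta s}.
\]
There are at most $|\mc S|(qn)^s$ triples, and $n\le e^{M\Delta}$. This range contributes at most $e^{-5M\Delta}$.

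Suppose that $\alpha s>\Gamma^{-2}$. Choose $\lceil\Gamma^{-2}/\alpha\rceil$ rows of $S$ and condition on the rest. An equation of the second kind excludes having no ones, or excludes having exactly one, in the chosen rows. Each of these has probability at least $\Gamma^{-2}/2$. So this range contributes at most
\[
|\mc S|\sum_{s\le\delta n}\binom ns(2q)^s(1-\Gamma^{-2}/2)^{n/2}\le e^{-cn}.\qedhere
\]
\end{proof}

\begin{lemma}[The first biased step]\label{lem:critical}
Fix $R$-modules $\kappa\subseteq G\subseteq G_0$ with $\kappa$ simple and $|G_0|\le e^{M\Delta}$. With probability at most $e^{-\beta^2n/8}$, the event $\mc T$ holds and there is a null vector in $G_0$ whose heavy part
\begin{enumerate}
\item takes values in $G$, is biased in $G$, and is unbiased in $G/\kappa$;
\item has more than $\delta n$ nonzero coordinates in every simple quotient of $G$.
\end{enumerate}
\end{lemma}

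\begin{proof}
Given such a vector $g$, put $X=L$ and $V=[n]\setminus X$, and take $S$ and $G_1$ from Lemma \ref{lem:atom}. By (2), the $g_i$ with $i\in V$ generate $G$ as a module. Let $J$ be the set of columns outside $X\cup\{j\}$ with at least $\eta\Delta$ ones in the rows $V\setminus S$. On $\mc T$ we have $|X|\le\gamma/\alpha$ and $n-|J|\le3\gamma/\alpha$, so
\[
|G_0|^{|X|}\le e^{M\gamma n},\qquad|G|^{n-|J|}\le e^{3M\gamma n}.
\]
For small $\delta$ and $\alpha_0$, there are at most $e^{2M\gamma n}$ choices of $(X,S,J,G_1,g_X)$, because $G$ has at most $|G|^q$ subgroups of index at most $q$.

Fix one choice, without conditioning on $L=X$, and condition on the rows $X\cup S$ of $\xi$. For a given $g_V$, the columns $l\in J$ must satisfy independent conditions. If $l<j$, the sum $\sum_{i\in V}g_iH_{il}$ must take a prescribed value, which has probability at most $1/|G|$. If $l>j$, the event of Lemma \ref{lem:atom} must occur for a prescribed $y$, which has probability at most $(1+o(1))/|G_1|$. We sum over $g_V$.

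Suppose that $G_1=G$. By Hoeffding's inequality, at most $4n|G|e^{-\beta^2n/4}|G|^n$ vectors are biased. The sum is at most
\[
4n|G|e^{-\beta^2n/4}|G|^{n-|J|}e^{o(n)}\le e^{-\beta^2n/4+4M\gamma n}.
\]

Suppose that $G_1\ne G$. By (2), $G_1$ is not a submodule, so multiplication by $t$ induces a nonzero homomorphism of groups $G_1\to G_0/G_1$. For $l\in J\setminus S$ with $l>j$, the equation $gB_l=0$ gives
\[
tg_l\equiv\sum_{i\in X\cup S}A_{il}g_i\pmod{G_1}.
\]
Once $g_S$ is chosen, this confines $g_l$ to at most half of $G_1$. For $l\in J$ with $l<j$, we have $1/|G|\le1/(2|G_1|)$. So every $l\in J\setminus S$ saves a factor of two, in the count or in the probability. The sum is at most
\[
q^{|S|}|G_1|^{n-|J|}2^{-|J\setminus S|}e^{o(n)}\le e^{-n/2}.
\]
Since $6M\gamma<\beta^2/8$, the lemma follows.
\end{proof}

\subsection{Proof of the replacement theorem}

\begin{proof}[Proof of Theorem \ref{thm:replace}]
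We compare $B^{(j-1)}$ and $B^{(j)}$. They have the same cofactors along column $j$, and these form a null vector $g$ in $R/I$. Let $G$ be the ideal of $R/I$ generated by its heavy part.

Suppose that the heavy part is biased in $G$. If it has at most $\delta n$ nonzero coordinates in a simple quotient $G/N'$, then Lemma \ref{lem:sparse} applies in the module $(R/I)/N'$. Otherwise choose $N\subsetneq G$ maximal such that it is biased in $G/N$, and choose a simple submodule $\kappa$ of $G/N$. Then Lemma \ref{lem:critical} applies to $\kappa\subseteq G/N\subseteq(R/I)/N$. By Lemma \ref{lem:modules} there are $O(e^{6M\Delta})$ such triples. So the heavy part is unbiased in $G$ except with probability $O(e^{-4M\Delta})$.

Let $X\supseteq L$ be the set of rows with fewer than $\eta\Delta$ ones outside column $j$, and put $b=\sum_{i\in X}\xi_{ij}$. On $\mc T$ we have $|X|\le\delta n$. As $X$ is independent of column $j$, Lemma \ref{lem:fourier} with all $z_i=1$ shows that $b\le\eta\Delta/2$ except with probability $O(e^{-4M\Delta})$.

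Condition on $\xi$ and $H$ outside column $j$, and on $\xi_{ij}$ for $i\in X$. This determines $L$, $g$, $G$ and $b$. Assume that $|X|\le\delta n$, that $b\le\eta\Delta/2$, and that the heavy part is unbiased. If column $j$ is light, the two matrices coincide. It is heavy exactly when $\sum_{i\notin X}\xi_{ij}\ge\eta\Delta-b$, and on this event $\mathbf 1_{\mc E}$ is already determined. On the same event, with $y_0=\sum_{i\in L}g_iB_{ij}$, the determinant of $B^{(j)}$ modulo $I$ is uniform on $y_0+G$, while
\[
\det B^{(j-1)}=y_0+y_1-\sum_{i\notin X}u_{ij}\xi_{ij}g_i
\]
for a determined $y_1\in G$. Since $\beta+\delta\le1/\Gamma$, Lemma \ref{lem:fourier} bounds every nontrivial Fourier coefficient of the law of the last sum, restricted to this event, by $e^{-4M\Delta}$. So the two conditional expectations differ by at most $|G|e^{-4M\Delta}\le e^{-3M\Delta}$. Summing over $j$ gives a total error of at most $2ne^{-3M\Delta}\le e^{-M\Delta}$.
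\end{proof}

\section{Universality of the expected eigenvalue counts}\label{sec:main}

Let $U$ be nonempty and of finite level, and put $r=\sum_a[K_a:\Q_p]$. From now on, $\mc S$ is the set of those $F$ above which some coordinate of a point of $U$ lies. Their degrees lie between $d(U)$ and $r$, so there are finitely many possibilities for $\mc S$. The count $Z_U(f)$ makes sense for $f\in R$, and
\begin{equation}\label{eq:ZN}
Z_U(f)\le\Bigl(r\sum_{F\in\mc S}\ord_Ff\Bigr)^m.
\end{equation}

Define the \emph{defect} $\ell_F$ to be the least value of $\ord_F$ on the maximal minors of $B_{L,[n]}$. Define $\ell'_F$ in the same way from $B_{[n],L'}$. Both are $\mc F$-measurable. They are at most $n$, since principal minors of $B$ are monic polynomials.

\begin{lemma}\label{lem:border}
Condition on $\xi$, and suppose that $|L|,|L'|\le n/6$.
\begin{enumerate}
\item If $\ell_F=\ell_F'=0$, the $F$-component of $\det B^*$ has the law of $\det H_N$ for some $N\ge2n/3$.
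\item In general, $\PP(\ord_F\det B^*\ge\ell_F+\ell_F'+z)\le Cp^{-z/2}$ for $z\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the light lines first, so that $B^*=\left(\begin{smallmatrix}P&Q\\Q'&H\end{smallmatrix}\right)$. In (1), the light rows are independent modulo $\mm_F$, and so are the light columns. Let $k$ be the rank of $P$ modulo $\mm_F$. Choose $|L|-k$ columns of $Q$ that complete its column space, and $|L'|-k$ rows of $Q'$ that complete its row space. With the light lines they define a square \emph{pivot block} $\left(\begin{smallmatrix}P&Q_0\\Q_0'&H_0\end{smallmatrix}\right)$.

This block is invertible for every $H_0$. Indeed, modulo $\mm_F$, a column vector $(x,y)$ in its kernel has $Px+Q_0y=0$, so $y=0$ and $Px=0$. Then $Q_0'x=0$ gives $x=0$. Given the pivot lines, the Schur complement of the block is a Haar matrix. This proves (1).

For (2), work over $R_F/p$. By the Smith normal form, $(P\ Q)=V(P_1\ Q_1)$, where $\ord_F\det V=\ell_F$ and $(P_1\ Q_1)$ has a unit maximal minor. Similarly $\binom{P_1}{Q'}=\binom{P_2}{Q_2'}V'$, where $\binom{P_2}{Q_2'}$ has a unit maximal minor. By Cauchy--Binet, $\ord_F\det V'\le\ell_F'$ and $(P_2\ Q_1)$ has a unit maximal minor. Now
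\[
\det B^*=\pm\det V\det V'\det\begin{pmatrix}P_2&Q_1\\Q_2'&H\end{pmatrix}.
\]
Apply the proof of (1) to the last matrix, and then Lemma \ref{lem:smallball}.
\end{proof}

The threshold enters only through the next estimate, whose proof is postponed to Section \ref{sec:defect}.

\begin{prop}\label{prop:defect}
Let $\deg F=d$, and let $\eta$ be small in terms of $d$. There are $c,C>0$ such that, if $\alpha\le c$ and $\eps_d\le c$, then
\[
\PP(\ell_F\ge z)\le C2^{-z}\eps_d+e^{-cn}\qquad(z>0).
\]
The same holds for $\ell_F'$.
\end{prop}

To use Theorem \ref{thm:replace}, we must read $Z_U$ from quotients of $R$ of moderate size. Call a root $y$ of $f$ \emph{$k$-simple} if $\val f'(y)<2k$. Let $Z_U^k(f)$ count those tuples in $Z_U(f)$ whose coordinates are all $k$-simple.

\begin{lemma}\label{lem:roots}
Let $U$ have level at most $k$.
\begin{enumerate}
\item $Z_U^k$ is a sum of at most $p^{2kr}$ indicator functions, each depending only on $f$ modulo an ideal of index at most $p^{8kr}$.
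\item There is a family $\mc I_k$ of $p^{O(k)}$ ideals, each of index $p^{O(k)}$, such that $Z_U(f)=Z_U^k(f)$ unless $f$ lies in one of them, and $\sum_{I\in\mc I_k}\PP(\ff\in I)\le Cp^{-k/(2r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hensel's lemma, the ball $x+p^{2k}\mc O_{K_a}$ contains a $k$-simple root if and only if $\val f'(x)<2k$ and $\val f(x)\ge2k+\val f'(x)$. In that case it is the only root in $x+p^{2k}\overline\Z_p$. A tuple $y$ lies in $\mc O^{\new}$ and has non-conjugate coordinates exactly when the $r$ images of the $y_a$ under the embeddings of the $K_a$ are distinct. For $k$-simple roots, this means that the images are distinct modulo $p^{2k}$, which is a property of the coset of $y$. So $Z_U^k$ is a sum of indicators over certain cosets $x$ modulo $p^{2k}$. Each is determined by the values $f(x_a)$ and $f'(x_a)$ modulo $p^{4k}$, whose vanishing defines an ideal of index at most $p^{8kr}$. This proves (1).

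Let $Q$ run over representatives, modulo $p^{rk}$, of the monic polynomials of degree $1,\dots,r$ that reduce to a power of a member of $\mc S$. Put into $\mc I_k$ the ideals
\begin{align*}
&(p^{rk},Q)&&\text{if $p^k$ divides the discriminant of $Q$},\\
&p^{rk}R+Q\cdot\{g\in R:\val g(x)\ge k\}&&\text{for each root $x$ of $Q$}.
\end{align*}
Suppose that $y\in K_a$ is a root of $f$ that is not $k$-simple. Let $Q_y$ be its minimal polynomial, with representative $Q$, and write $f=Q_yg$. Then $\val Q_y'(y)\ge k$ or $\val g(y)\ge k$. In the first case $f$ lies in an ideal of the first kind. In the second, $\val Q(y)\ge rk$, so $Q$ has a root $x\equiv y\pmod{p^k}$, and $f$ lies in an ideal of the second kind.

There are at most $p^{rks}$ representatives of degree $s$. For each of them the first ideal has index $p^{rks}$, and the second has index between $p^{rks+k}$ and $p^{rks+rk}$, since $Q$ is not a zero divisor modulo $p^{rk}$. The discriminant is a polynomial of degree $s-1$ in the constant coefficient, with leading coefficient $\pm s^s$. So it is divisible by $p^k$ for a proportion $O(p^{-k/r})$ of the monic polynomials of degree $s$. Hence $\sum_{I\in\mc I_k}[R:I]^{-1}=O(p^{-k/r})$, and Lemma \ref{lem:smallball} with small $\sigma$ gives (2).
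\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Fix $\eta$ so that Proposition \ref{prop:defect} holds in all degrees up to $r$. Call a quantity \emph{negligible} if it is $O(n^{-m}\theta^{d+1})$. Since $\log n\le2d\Delta$, this level is at least $e^{-O(\Delta)}$. We make three choices in order. First, $k=\lceil M_1\Delta\rceil$, with $M_1\ge1$ so large that the terms $e^{-ck}$ below are negligible. Second, $M\ge2r$ is so large that the ideals below have index at most $e^{M\Delta}$ and the terms $p^{O(k)}e^{-M\Delta}$ are negligible. Third, $\alpha$ is so small that Theorem \ref{thm:replace} applies and the terms $p^{O(k)}e^{-cn}$ are negligible.

By \eqref{eq:ZN} and Lemma \ref{lem:smallball}, $Z_U(\ff)$ has bounded second moment. Lemma \ref{lem:roots}(2) and Cauchy--Schwarz then show that $\E Z_U(\ff)-\E Z_U^k(\ff)$ is negligible.

Let $\mc E\in\mc F$ be the event that $|L|,|L'|\le n/6$ and $\ell_F=\ell_F'=0$ for all $F\in\mc S$. Lemma \ref{lem:typical} and Proposition \ref{prop:defect} give $\PP(\mc E^c)=O(\eps_d)$. On $\mc E$, the conditional law of $\det B^*$ is within $O(p^{-n/2})$ of that of $\ff$, by Lemma \ref{lem:border}(1). Apply Theorem \ref{thm:replace} to each indicator and each ideal in Lemma \ref{lem:roots}. It follows that
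\[
\E[Z_U^k(P_A)\mathbf 1_{\mc E}]-\PP(\mc E)\,\E Z_U^k(\ff)\qquad\text{and}\qquad\PP\bigl(\mc E,\ Z_U(P_A)\ne Z_U^k(P_A)\bigr)
\]
are negligible. Since $Z_U(P_A)\le n^m$, we obtain
\[
\E[Z_U(P_A)\mathbf 1_{\mc E}]=\E Z_U(\ff)+O(\eps_d).
\]

For $1\le z\le k$, apply Theorem \ref{thm:replace} to the event $\mc E^c$ and the ideal $(p,F^z)$. By Lemma \ref{lem:border}(2) and Proposition \ref{prop:defect}, up to negligible terms,
\[
\PP(\mc E^c,\ \ord_FP_A\ge z)\le\PP(\ell_F+\ell_F'\ge z/2)+Cp^{-z/4}\PP(\mc E^c)\le C'2^{-z/4}\eps_d.
\]
The probability is thus negligible for $z=k$, and hence for all $z\ge k$. As $\ord_FP_A\le n$, summing over $z$ gives $\E[(\ord_FP_A)^m\mathbf 1_{\mc E^c}]=O(\eps_d)$. With \eqref{eq:ZN}, this proves
\[
\E Z_U(P_A)=\E Z_U(\ff)+O(\eps_d).
\]
By averaging, the same holds for every $\alpha$-balanced matrix. Taking Haar matrices, a fixed small $\alpha$ and $n\to\infty$ shows that $\E Z_U(\ff)=\rho(U)$.
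\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:threshold}]
Put $d=d(U)$. After replacing $\alpha_n$ by $\min(\alpha_n,2\log n/n)$, we have $\alpha_n\to0$, $n\alpha_n\to\infty$ and $\eps_d\to0$. Let $U^+$ be the smallest set of level $1$ containing $U$, so that $d(U^+)=d$. By Theorem \ref{thm:rate}, \eqref{eq:univ} holds, with a finite limit, for every subset of $U^+$ of finite level. The open sets $U$ and $U^+\setminus U$ are increasing unions of such subsets. For each of them, the lower limit of the expected count is therefore at least its $\rho$-measure. The two counts add up to $Z_{U^+}$, so both expectations converge to their $\rho$-measures.
\end{proof}

\section{Tail bounds for the defects via disjoint bases}\label{sec:defect}

This section proves Proposition \ref{prop:defect}. By transposition it is enough to treat $\ell_F$. We work modulo $p$, and write $d=\deg F$, $\kappa=\kappa_F$, $t=\lambda+\pi$ and $\mc O=\kappa[\pi]/(\pi^n)$.

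By the Smith normal form, $\ell_F$ is the $\kappa$-dimension of
\[
\mc N=\{v\in\mc O^n:v\text{ is supported on }L,\ v(t-A)=0\}.
\]
Let $E$ be the space of $x\in\kappa^n$ such that $x(A-\lambda)^n=0$ and all $x(A-\lambda)^i$, $i\ge0$, are supported on $L$. Comparing coefficients shows that $x\mapsto\sum_{i<n}\pi^{n-1-i}x(A-\lambda)^i$ is an isomorphism $E\to\mc N$. So $\dim E=\ell_F$, and $E$ and $\mc N$ have the same support $S\subseteq L$. Here the support of a set of vectors is the union of their supports. The $d$ Galois conjugates of $E$ belong to different generalized eigenspaces and are all supported on $S$, whence
\begin{equation}\label{eq:support}
|S|\ge d\,\ell_F.
\end{equation}
Let $T$ be the support of $\mc N(t-D)$. Then $(S,T)$ is the support of a submodule of the deterministic module
\[
\mc C=\{(v,v(t-D)):v\in\mc O^n\}\subseteq\mc O^{2n}.
\]
We first count such supports.

\subsection{Counting supports}

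We use the base packing theorem of Edmonds \cite{Edm} in the following form. A finite family of linear forms on a vector space contains $k$ disjoint bases of the dual space if, for every subfamily $\mc Y$, the common kernel of the forms outside $\mc Y$ has dimension at most $|\mc Y|/k$.

\begin{lemma}\label{lem:dim}
For any $X,Y\subseteq[n]$, the space $N=\{v\in\kappa^X:v(\lambda-D)\in\kappa^Y\}$ satisfies
\[
\dim N\le|X|/d+(1-d^{-2})|Y|.
\]
\end{lemma}

\begin{proof}
Let $N_0=\{v\in\kappa^X:vD=\lambda v\}$, and let $N^+\subseteq\kappa^X$ be the direct sum of its $d$ conjugates. Write $a$, $a+b$ and $a+b+c$ for the dimensions of $N_0$, $N\cap N^+$ and $N$. Then $|X|\ge\dim(N+N^+)=da+c$, and $|Y|\ge b+c$.

The space $(N\cap N^+)(\lambda-D)\subseteq\kappa^Y$ has dimension $b$, and it lies in the sum of the conjugates of $N_0$ other than $N_0$ itself. Its $d$ conjugates therefore have zero intersection. Adding their codimensions in $\kappa^Y$ gives $d(|Y|-b)\ge|Y|$. Hence
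\[
a+b+c\le\frac{|X|}d+\Bigl(1-\frac1d\Bigr)(b+c)+\frac bd\le\frac{|X|}d+\Bigl(1-\frac1d\Bigr)\Bigl(1+\frac1d\Bigr)|Y|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:patterns}
At most $C^{s+b}n^{w(s,b)}$ pairs $(X,Y)$ with $|X|=s\ge1$ and $|Y|=b$ are supports of submodules of $\mc C$. Here $C=C(d)$ and
\[
w(s,b)=\min\bigl(s,\lfloor s/d+(1-d^{-2})b\rfloor\bigr).
\]
\end{lemma}

\begin{proof}
Call a set of $n$ coordinates an \emph{information set} if the corresponding columns of $(I_n\ \ \lambda-D)$ form a basis of $\kappa^n$. Restriction to such a set is an isomorphism $\mc C\to\mc O^n$. The first $n$ coordinates form one, and it meets $(X,Y)$ in $s$ points. Now repeat each of the first $n$ columns $d$ times and each of the last $n$ columns $d^2-1$ times. By Lemma \ref{lem:dim} and Edmonds' theorem, this family contains $d^2$ disjoint bases. Together they meet $(X,Y)$ at most $ds+(d^2-1)b$ times. So one of $d^2+1$ fixed information sets meets $(X,Y)$ in a set $Z$ of size $w$, with $1\le w\le w(s,b)$.

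Fix this information set and $Z$, and put $k=s+b$. Our submodule lies in the module $\mc C_Z\cong\mc O^w$ of vectors vanishing on the rest of the information set. Since $\mc O$ is a local principal ideal ring, every generating set of a submodule of $\mc O^w$ contains a generating set of size at most $w$. We use this twice. First, the vectors of $\mc C_Z$ with at most $k$ nonzero coordinates are all supported in one set $Z^+$ of size at most $wk$. Second, the coordinate forms on $\mc C_Z$ that are indexed by $Z^+$ and vanish on our submodule are generated by at most $w$ of them. These generators determine the support: it consists of the coordinates in $Z^+$ whose forms lie outside their span. For each information set and each $w$, the number of supports is thus at most
\[
\binom nw\sum_{i\le w}\binom{wk}i\le(en/w)^w(ek)^w\le e^{3k}n^w.\qedhere
\]
\end{proof}

\subsection{Proof of the tail bound}

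We prove a more detailed statement, which is also needed in Section \ref{sec:sharp}.

\begin{lemma}\label{lem:detail}
Under the hypotheses of Proposition \ref{prop:defect}, the following hold for some $\gamma=\gamma(d)>0$.
\begin{enumerate}
\item $\PP(|S|=d,\,T=\varnothing)=O(n\theta^d)$, and on this event $S$ belongs to a deterministic list of $O(n)$ sets.
\item $\PP(|S|=d,\,T\ne\varnothing)=O(\Delta^d\theta^d)$.
\item $\sum_{d<s\le\gamma/\alpha}2^s\,\PP(|S|=s)=O\bigl(\theta^d+(n\theta^d)^{1+1/d}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\mc N$, the $l$-th coordinate of $v(t-D)$ is $\sum_{i\in S}v_iu_{il}\xi_{il}$. So, within the rows $S$, every column in $T$ contains a one, and no column outside $T$ contains exactly one. For $s\le\gamma/\alpha$, put $\varrho_s=1-s\alpha(1-\alpha)^{s-1}$, so that $1/2\le\varrho_s\le e^{-s\alpha(1-s\alpha)}$. By Lemma \ref{lem:patterns},
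\begin{equation}\label{eq:ST}
\PP(|S|=s,\ |T|=b)\le C^{s+b}n^{w(s,b)}(2\alpha s)^b\varrho_s^{\,n}.
\end{equation}

If $|S|=d$, then $E$ is spanned by one vector $x$ whose conjugates form a basis of $\kappa^S$. The $x_i$, $i\in S$, are then independent over $\F_p$, so columns outside $T$ contain no ones in the rows $S$. Thus $\varrho_d^{\,n}$ may be replaced by $\theta^d$ in \eqref{eq:ST}. Since $w(d,0)=1$, and $w(d,b)\le\min(d,b)$ for $b\ge1$, we obtain (1) and (2).

For (3), suppose first that $\log n\le\gamma\Delta$. Use $w(s,b)\le s$ and sum \eqref{eq:ST} over $b$. For small $\gamma$ this gives
\[
2^s\PP(|S|=s)\le2(2Cn)^se^{-(1-\gamma)s\Delta}\le2e^{-(1-3\gamma)s\Delta}.
\]
The sum over $s>d$ is $O(e^{-(d+1/2)\Delta})=O(\theta^d)$.

Now suppose that $\Delta<\gamma^{-1}\log n$, and put $s_1=n^{1/(3d^2)}$. For $s\le s_1$ we have $\varrho_s^{\,n}\le2\theta^s$ and $\alpha sn^{1-1/d^2}=o(1)$. The second bound on $w(s,b)$ gives $\PP(|S|=s)\le4(Cn^{1/d}\theta)^s$. As $n\theta^d$ is small, the range $d<s\le s_1$ contributes $O((n\theta^d)^{1+1/d})$.

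For $s>s_1$ we resample. By Chernoff's bound, a row is light with probability
\[
\theta_1\le\exp\bigl(-\Delta(1-\eta\log(e/\eta))\bigr).
\]
Here $e^{-d\Delta}\le2\theta^d\le2/n$, so $n\theta_1^d\le2n^{1/(4d^2)}$ for small $\eta$. Let $A^\circ$ be a copy of $A$ with every row conditioned to be light. We can couple the two so that $L$ is independent of $A^\circ$, and $A$ agrees with $A^\circ$ on the rows $L$. Then $E$ lies in the generalized left $\lambda$-eigenspace $E^\circ$ of $A^\circ$.

As in \eqref{eq:support}, $\dim(E^\circ\cap\kappa^X)\le|X|/d$ for every $X$. By Edmonds' theorem, there are $d$ disjoint sets of coordinates, each of which determines the vectors of $E^\circ$. A vector with $k$ nonzero coordinates has at most $k/d$ of them in one of these sets. So $E^\circ$ contains at most $d(Cn/k)^{k/d}$ such vectors, and each is supported on $L$ with probability $\theta_1^k$. By averaging, some vector of $E$ has at least $|S|/2$ nonzero coordinates. Therefore
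\[
\PP(|S|\ge s)\le\sum_{k\ge s/2}d\Bigl(\frac{Cn\theta_1^d}k\Bigr)^{k/d}\le n^{-cs}\qquad(s>s_1).
\]
Since $\theta^d\ge n^{-O(1)}$ in the present case, this range contributes $O(\theta^d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
By Lemma \ref{lem:typical}, $|S|\le|L|\le\gamma/\alpha$ except with probability $e^{-cn}$. By \eqref{eq:support}, $\ell_F\ge z>0$ implies $|S|\ge\max(d,z)$. Apply Lemma \ref{lem:detail} and Markov's inequality.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Let $U_0\subseteq U$ and $d$ be as in Theorem \ref{thm:lower}. We keep $\mc S$, $\eta$, $k$ and the notion of negligibility from Section \ref{sec:main}. Choose $F_0$ of degree $d$ above which some coordinate of a point of $U_0$ lies. Let $D$ be block diagonal, with $\lfloor n/d\rfloor$ companion matrices of a monic lift of $F_0$, followed by zeros. Put
\[
A=D+pY+\xi,
\]
where $Y$ is a Haar matrix over $\Z_p$ independent of $\xi$. This matrix is $\alpha$-balanced, and for fixed $Y$ it has the form \eqref{eq:model}. The total defect $\Lambda=\sum_{F\in\mc S}(\ell_F+\ell_F')$ depends only on $\xi$.

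\begin{lemma}\label{lem:two}
As $c_0\to0$, we have $\PP(\Lambda\ge2)=o(n\theta^d)$.
\end{lemma}

\begin{proof}
Note that $\eps_{d+1}=o(n\theta^d)$. By Proposition \ref{prop:defect}, Lemma \ref{lem:typical} and Lemma \ref{lem:detail}(3), we may assume that every nonzero defect belongs to some $F$ of degree $d$ and has a support $S$ of size $d$. Such a defect equals $1$. Modulo $p$, the matrix $A$ vanishes on the corresponding $d$ lines outside $S\times S$, and $A_{S,S}$ has characteristic polynomial $F$. By irreducibility, two such sets of rows for different $F$ are disjoint, and likewise for columns.

If $\Lambda\ge2$, there are two such sets of lines. A given pair prescribes $2dn-O(1)$ entries of $\xi$, so it has probability $O(\theta^{2d})$. If $\Delta\ge2\log n$, the union bound gives $O(n^{2d}\theta^{2d})=O(\theta^d)$. Otherwise $\Delta^d=o(n)$. By Lemma \ref{lem:detail}(1) and (2), we may then restrict to $O(n^2)$ pairs, which contribute $O((n\theta^d)^2)$.
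\end{proof}

\begin{lemma}\label{lem:gain}
Condition on $\xi$, with $\Lambda=1$ and $|L|,|L'|\le n/6$. Up to a negligible error, $\E Z_U^k(\det B^*)\ge\rho(U)$. If $\ell_{F_0}=1$, then up to a negligible error $\E Z_U^k(\det B^*)\ge\rho(U)+c_1$, where $c_1=c_1(U_0)>0$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $\ell_F=1$. The components of $\det B^*$ other than the $F$-component are given by Lemma \ref{lem:border}(1), whatever $Y$ is. They are therefore independent of the $F$-component, whose law we now find.

Let $x\in W^n$, supported on $L$, lift a generator $\bar x$ of the space $E$ of Section \ref{sec:defect}, normalized so that some $x_i=1$. Without changing the determinant, replace row $i$ of $B^*$ by
\[
xB^*=(t-\omega)x+py,\qquad y=p^{-1}x(\omega-D-\xi)-xY.
\]
The $\F_p$-span of the coordinates of $\bar x$ is stable under $\lambda$, so it is $\kappa_F$. Hence $y$ is uniform modulo $\mm_F$.

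In the other $n-1$ rows, the light rows and the light columns are independent modulo $\mm_F$. Choose a pivot block there as in Lemma \ref{lem:border}. Its Schur complement has size $N\ge2n/3$. It consists of one row $(t-\omega)x'+py'$ and $N-1$ Haar rows independent of it, where $x'$ and $y'$ are the images of $x$ and $y$ modulo the pivot rows.

Modulo $\mm_F$, the vector $x$ is not a combination of light rows, since a solution of $z(\lambda-A)=\bar x$ supported on $L$ would give $\dim E\ge2$. A union bound over the combinations involving a heavy pivot row shows that $x'\equiv0$ with probability at most $|\kappa_F|^{|L|+2|L'|-n}\le p^{-n/2}$. The reductions of the pivot rows do not depend on $Y$, so $y'$ is uniform modulo $\mm_F$ given them. Thus $x'$ and $y'$ are linearly independent modulo $\mm_F$, except with probability $O(p^{-n/2})$. In that case an invertible column operation turns the exceptional row into $(t-\omega,p,0,\dots,0)$.

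The same is true, with probability $1-O(p^{-n/2})$, of a Haar random row in $\mm_F\times\dots\times\mm_F$. So, up to this error, the $F$-component has the law of $\det H_N$ conditioned on $vH_N\equiv0\pmod{\mm_F}$, for any fixed nonzero $v\in\kappa_F^N$. Averaging over $v$, this is the law obtained by giving $H_N$ the weight
\[
\frac{|\kappa_F|^\nu-1}{1-|\kappa_F|^{-N}},\qquad\nu=\text{the corank of $H_N$ modulo $\mm_F$}.
\]

The weight has mean one, so it does not affect the expected number of tuples with no coordinate above $F$. A tuple with a coordinate above $F$ occurs only if $\nu\ge1$, and then the weight is at least $1$. This proves the first assertion.

For the second, note that the weight is at least $3$ when $\nu\ge2$. Fix a point of $U_0$ with non-conjugate coordinates, one of them above $F_0$, and let $Q$ be the product of their minimal polynomials. Consider the event that, in each component, the Haar matrix has an invertible leading block of size two less than its own, with Schur complement congruent to $\operatorname{diag}(Q,p)$ modulo a fixed high power of the maximal ideal. Its probability is bounded below in terms of $U_0$. On this event $\nu=2$. By Hensel's lemma, the determinant also has a tuple of $k$-simple roots in $U_0$ close to the chosen point, once $k$ is large. This gives the gain $c_1$.
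\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $\xi$ vanishes on the $d$ rows of a companion block, then $\ell_{F_0}\ge1$. Hence
\[
\PP(\ell_{F_0}\ge1)\ge1-(1-\theta^d)^{\lfloor n/d\rfloor}\ge n\theta^d/(4d).
\]
We have $Z_U\ge Z_U^k$. Apply Theorem \ref{thm:replace}, for each fixed $Y$, to the indicators in Lemma \ref{lem:roots}(1). Then use Lemma \ref{lem:border}(1) when $\Lambda=0$, and Lemma \ref{lem:gain} when $\Lambda=1$. Up to a negligible error,
\[
\E Z_U(P_A)\ge\rho(U)+c_1\PP(\ell_{F_0}\ge1)-(\rho(U)+c_1)\PP(\Lambda\ge2).
\]
Lemma \ref{lem:two} completes the proof.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:threshold}]
Put $d=d(U)$, and suppose that $dn\alpha_n-\log n\le b$ along a subsequence. Choose $U_0\subseteq U$ of finite level with $d(U_0)=d$, and let $c_0$ be given by Theorem \ref{thm:lower}. Increase $b$ so that $e^{-b}<c_0$, and put $\alpha_n'=(\log n+b)/(dn)$. For this parameter, both $\eps_d$ and $n\theta^d$ tend to $e^{-b}$. Choose $U_1$ of finite level with $U_0\subseteq U_1\subseteq U$ and $\rho(U\setminus U_1)<c_0e^{-b}$. Along the subsequence $\alpha_n'\ge\alpha_n$, so Theorem \ref{thm:lower} provides $\alpha_n$-balanced matrices with
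\[
\liminf\E[Z_U(P_{A_n})]\ge\rho(U_1)+c_0e^{-b}>\rho(U).\qedhere
\]
\end{proof}

\end{document}
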